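\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Tremain equiangular tight frames as cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fickus, Jasper, Mixon and Peterson built the Tremain equiangular tight frames from Steiner triple systems and Hadamard matrices.
We give a simpler proof of their theorem by reading each frame vector as a variable times a quadratic form.
Equiangularity is then the product rule, and tightness is Euler's identity.
\end{abstract}


\maketitle

\section{Introduction}

How far apart can one place $N$ lines through the origin of an $M$-dimensional Hilbert space $\mathcal{H}$?
Welch~\cite{Welch:74} bounded the smallest angle in such an arrangement, and his bound is attained exactly by the lines spanned by an \textbf{equiangular tight frame} (ETF)~\cite{StrohmerH:03}.
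This is a sequence of nonzero vectors $\tau_1,\ldots,\tau_N$ of equal norm that is \textbf{equiangular}, in that $|\langle\tau_i,\tau_j\rangle|$ takes a single value over all $i\neq j$, and \textbf{tight}, in that some $A>0$ satisfies
\[
\sum_{i=1}^N\langle p,\tau_i\rangle\tau_i=Ap
\qquad\forall p\in\mathcal{H}.
\]

Many ETFs come from combinatorial designs.
The Steiner ETFs of Fickus, Mixon and Tremain~\cite{FickusMT:12}, whose real instances go back to Goethals and Seidel~\cite{GoethalsS:70}, place a regular simplex at each point of a Steiner system.
In 2016, starting from an example of Tremain~\cite{Tremain:09}, Fickus, Jasper, Mixon and Peterson~\cite{FickusJMP:18} showed that the Steiner ETF of any triple system can be enlarged to a \textbf{Tremain ETF}.
They append further coordinates and further vectors, using the weights $\sqrt{2}$, $\sqrt{1/2}$ and $\sqrt{3/2}$.

Their proof is an elementary verification with several parts.
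It computes two kinds of norms and four kinds of inner products, with the help of a lemma on embedding operators.
Tightness is obtained indirectly: one simplifies the Welch bound using the parameter identities of the design, and then invokes the characterization of equality in that bound.
Later work gave a tensor-product treatment of Steiner ETFs~\cite{FickusJMP:21}, and placed Tremain ETFs in a larger family whose members can be enlarged using group divisible designs~\cite{FickusJ:19}.
For an arbitrary triple system, the original verification is the only earlier proof we know of.

This paper replaces that verification with one observation:
\emph{if the coordinates are labeled by normalized cubic monomials, then every Tremain vector factors as a variable times a quadratic form.}
The square roots disappear in this labeling.
One application of the product rule then gives all of the norms and inner products at once, and Euler's identity gives tightness.
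We need no case analysis on pairs of vectors, no lemma on embedding operators, no Welch bound, and no computation of $M$ or $N$.

The tools are classical.
We use the inner product on polynomials for which differentiation is adjoint to multiplication~\cite{Fischer:18,Bargmann:61}; in that setting, our use of the product rule is the familiar commutation relation of Fock space.
We also use the Steiner loop of a triple system~\cite{ColbournR:99}.
Cubic forms have been attached to triple systems and to tight frames before, for instance by Fox~\cite{Fox:19}, where a single form encodes the whole design or frame.
What appears to be new here is the description of the individual Tremain vectors as cubic forms, together with the resulting proof.

Section~2 fixes definitions, and Section~3 states and proves the theorem.
Section~4 recovers the additional properties on which the applications to graphs depend.

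\section{Preliminaries}

Inner products are linear in the first argument, $\mathbb{T}$ is the complex unit circle, and $\{\delta_s\}_{s\in\mathcal{S}}$ is the standard basis of $\mathbb{C}^\mathcal{S}$.
A (complex) \textbf{Hadamard matrix} is a square matrix with entries in $\mathbb{T}$ and orthogonal columns.
When one of its rows is deleted, the shortened columns are called a \textbf{unimodular simplex}, and the deleted entries are its \textbf{Naimark complement}.

A \textbf{Steiner triple system} $(\mathcal{V},\mathcal{B})$ consists of a set $\mathcal{V}$ of $V$ points and a family $\mathcal{B}$ of $3$-element subsets, called \textbf{blocks}, such that any two distinct points lie in exactly one block.
The blocks through a point pair off the other points, so there are $R=(V-1)/2$ of them.
We put
\[
h:=R+1,
\qquad\text{so that}\qquad
V+1=2h.
\]
An \textbf{embedding operator} at $v\in\mathcal{V}$ is a map $\mathbf{E}_v\colon\mathbb{C}^R\to\mathbb{C}^\mathcal{B}$ that writes the $R$ entries of its input on the $R$ blocks through $v$, in some fixed order, and writes zeros elsewhere.

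Adjoin a new point $0$ to obtain $\mathcal{L}:=\mathcal{V}\cup\{0\}$.
For distinct $u,w\in\mathcal{V}$, let $u\circ w$ be the third point of their block, and for $u\in\mathcal{L}$, put $u\circ u=0$ and $u\circ 0=0\circ u=u$.
This commutative operation defines the \textbf{Steiner loop} of the system.

Finally, consider complex polynomials in variables $\{z_u\}_{u\in\mathcal{L}}$, and write $\partial_u:=\partial/\partial z_u$.
In the \textbf{Fischer inner product}, distinct monomials are orthogonal and $\prod_u z_u^{k_u}$ has squared norm $\prod_u k_u!$.
For all polynomials $p$ and $q$, we have
\begin{equation}
\label{eq.adjoint}
\langle p,z_uq\rangle=\langle\partial_up,q\rangle.
\end{equation}
Indeed, for monomials both sides vanish unless $p=z_uq$, and then the claim is $k!=k\,(k-1)!$.
We also recall \textbf{Euler's identity}: $\sum_u z_u\partial_up=3p$ for every cubic form $p$, since the exponents in each monomial sum to $3$.

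\section{Tremain ETFs}

The following is the main theorem of~\cite{FickusJMP:18}, with its constants made explicit.

\begin{thm}[Fickus, Jasper, Mixon and Peterson]
\label{thm.tremain}
Let $(\mathcal{V},\mathcal{B})$ be a Steiner triple system with embedding operators $\{\mathbf{E}_v\}_{v\in\mathcal{V}}$.
Let $\{\varphi_s\}_{s=1}^{R+1}$ in $\mathbb{C}^R$ and $\{\psi_t\}_{t=1}^{V+1}$ in $\mathbb{C}^\mathcal{V}$ be unimodular simplices with Naimark complements $\{a_s\}_{s=1}^{R+1}$ and $\{b_t\}_{t=1}^{V+1}$.
Then the vectors
\[
\tau_{v,s}:=\mathbf{E}_v\varphi_s\oplus\sqrt{2}\,a_s\delta_v\oplus0
\qquad\text{and}\qquad
\tau_{0,t}:=0_\mathcal{B}\oplus\sqrt{\tfrac12}\,\psi_t\oplus\sqrt{\tfrac32}\,b_t,
\]
taken over all $v\in\mathcal{V}$, $s$ and $t$, form an equiangular tight frame in $\mathbb{C}^\mathcal{B}\oplus\mathbb{C}^\mathcal{V}\oplus\mathbb{C}$.
Each has squared norm $h+1$, any two have inner product in $\mathbb{T}$, and the tightness constant is $3h$.
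\end{thm}

The smallest instance shows what these vectors will look like as polynomials.
Take the single block $\{1,2,3\}$ and real Hadamard matrices of orders $2$ and $4$.
The frame becomes
\begin{gather*}
z_1(z_2z_3\pm z_0z_1),
\qquad
z_2(z_1z_3\pm z_0z_2),
\qquad
z_3(z_1z_2\pm z_0z_3),\\
z_0\cdot\tfrac12(z_0^2\pm z_1^2\pm z_2^2\pm z_3^2)
\quad\text{with an even number of minus signs.}
\end{gather*}
These are $10$ vectors in a space of dimension $5$.
Notice that every partial derivative of every quadratic factor is a single variable, up to sign.

\begin{proof}[Proof of Theorem~\ref{thm.tremain}]
For $\beta\in\mathcal{B}$, write $z_\beta:=\prod_{v\in\beta}z_v$.
Identify the standard basis of $\mathbb{C}^\mathcal{B}\oplus\mathbb{C}^\mathcal{V}\oplus\mathbb{C}$ with the orthonormal cubic forms
\begin{equation}
\label{eq.basis}
z_\beta\quad(\beta\in\mathcal{B}),
\qquad
\tfrac{1}{\sqrt2}z_0z_v^2\quad(v\in\mathcal{V}),
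\qquad
\tfrac{1}{\sqrt6}z_0^3,
\end{equation}
and let $\mathcal{H}$ be their span.
Substitution gives $\tau_{u,s}=z_uq_{u,s}$ for every $u\in\mathcal{L}$, where
\[
q_{v,s}=\sum_{\beta\ni v}(\mathbf{E}_v\varphi_s)(\beta)\,\frac{z_\beta}{z_v}+a_s\,z_0z_v,
\qquad
q_{0,t}=\sum_{v\in\mathcal{V}}\psi_t(v)\,\frac{z_v^2}{2}+b_t\,\frac{z_0^2}{2}.
\]
For all $u,w\in\mathcal{L}$, we read off two facts:
\begin{itemize}
\item[(a)]
\emph{$\partial_wq_{u,s}$ is a unimodular multiple of $z_{u\circ w}$.}
Indeed, $z_w$ occurs in exactly one term, which is a unimodular multiple of $z_wz_{u\circ w}$, or of $z_w^2/2$ when $u=0$.
\item[(b)]
\emph{$\{q_{u,s}\}_s$ is an orthogonal basis of $\partial_u\mathcal{H}$, and $\|q_{u,s}\|^2=h$.}
Indeed, by \eqref{eq.basis}, $\partial_u\mathcal{H}$ has an orthogonal basis consisting of the $h$ unit vectors $z_\beta/z_u$ ($\beta\ni u$) and $z_0z_u$, or of the $2h$ vectors $z_w^2/2$ of squared norm $1/2$ when $u=0$.
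In this basis, the $q_{u,s}$ are the columns of a Hadamard matrix.
\end{itemize}

Now take any two frame vectors, possibly equal.
By \eqref{eq.adjoint} and the product rule,
\begin{equation}
\label{eq.gram}
\langle\tau_{u,s},\tau_{w,t}\rangle
=\langle\partial_w(z_uq_{u,s}),q_{w,t}\rangle
=\mathbf{1}_{u=w}\langle q_{u,s},q_{w,t}\rangle
+\langle\partial_wq_{u,s},\partial_uq_{w,t}\rangle.
\end{equation}
By (b), the first term on the right is $h$ if $(u,s)=(w,t)$, and is $0$ otherwise.
By (a) and $u\circ w=w\circ u$, the second term always lies in $\mathbb{T}$, and it is $1$ if $(u,s)=(w,t)$.
This gives the norms and equiangularity.

For tightness, take any $p\in\mathcal{H}$.
Applying \eqref{eq.adjoint}, (b) and Euler's identity in turn,
\[
\sum_{u,s}\langle p,\tau_{u,s}\rangle\tau_{u,s}
=\sum_{u}z_u\sum_s\langle\partial_up,q_{u,s}\rangle q_{u,s}
=h\sum_{u}z_u\partial_up
=3hp.\qedhere
\]
\end{proof}

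The size of the frame can be read off afterward.
There are $N=Vh+2h=h(2h+1)$ vectors, and taking the trace in the tightness identity gives $N(h+1)=3hM$.
Kirkman's theorem states that a Steiner triple system on $V\geq3$ points exists exactly when $V\equiv1$ or $3\bmod6$; see~\cite{ColbournR:99}.
Fourier matrices are complex Hadamard matrices of every order, and a real Hadamard matrix $\mathbf{H}$ of order $h$ gives one of order $2h$, namely
$\left[\begin{smallmatrix}\mathbf{H}&\mathbf{H}\\\mathbf{H}&-\mathbf{H}\end{smallmatrix}\right]$.
We therefore recover the existence results of~\cite{FickusJMP:18}:

\begin{cor}
Let $h\geq2$ be an integer not divisible by $3$, and put
\[
M=\tfrac13(h+1)(2h+1),
\qquad
N=h(2h+1).
\]
Then $\mathbb{C}^M$ has an ETF of $N$ vectors.
So does $\mathbb{R}^M$, provided a real Hadamard matrix of order $h$ exists.
\end{cor}

\section{Ingredients for SRGs and DRACKNs}

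In~\cite{FickusJMP:18}, Tremain ETFs are used to produce strongly regular graphs (SRGs) and distance-regular antipodal covers of the complete graph (DRACKNs).
Those constructions use two properties of the frames beyond Theorem~\ref{thm.tremain}, and both follow by differentiating.
A \textbf{parallel class} is a set of blocks that partitions $\mathcal{V}$.

\begin{cor}[cf.~\cite{FickusJMP:18}]
In Theorem~\ref{thm.tremain}, suppose both Hadamard matrices have their entries in a subgroup $G$ of $\mathbb{T}$.
\begin{itemize}
\item[(i)]
The inner product of any two distinct frame vectors lies in $G$.
\item[(ii)]
If $\mathcal{P}$ is a parallel class, then $p:=\frac13z_0^3+\sum_{\beta\in\mathcal{P}}z_\beta\in\mathcal{H}$ satisfies $\langle\tau_{u,s},p\rangle\in G$ for every frame vector $\tau_{u,s}$.
\end{itemize}
\end{cor}

\begin{proof}
The unimodular scalars in (a) are entries of the Hadamard matrices, so (i) follows from \eqref{eq.gram}.
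For (ii), we have $\partial_0p=z_0^2$ and $\partial_vp=z_\beta/z_v$, where $\beta$ is the block of $\mathcal{P}$ through $v$.
Hence \eqref{eq.adjoint} gives $\langle\tau_{0,t},p\rangle=b_t$ and $\langle\tau_{v,s},p\rangle=(\mathbf{E}_v\varphi_s)(\beta)$, both of which lie in $G$.
\end{proof}

When $G$ has prime order, (i) is the hypothesis under which Coutinho, Godsil, Shirazi and Zhan~\cite{CoutinhoGSZ:16} turn an ETF into a DRACKN.
When $G=\{\pm1\}$, (ii) lets us negate some frame vectors so that all of them have inner product $1$ with $p$.
This is the hypothesis used for the second of the two families of SRGs in~\cite{FickusJMP:18}; the first family requires only that the frame be real.

\end{document}
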